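\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\overline{\varepsilon}}
\newcommand{\earea}{\varepsilon_{\mathrm{area}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Perimeter and Carleson's square function]{A traveling salesman theorem for Carleson's $\varepsilon^2$ square function in all dimensions}
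\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the perimeter of any Borel set of finite measure in $\R^n$ is comparable to a dyadic square sum of Carleson's spherical coefficient $\eps_n$. No regularity, thickness or connectivity is assumed. The proof rests on an exact formula for the perimeter in terms of a Gaussian $\beta$-number, which is a traveling salesman theorem with constants $1$ and $2$ in every dimension.

The same method treats the weaker coefficient that records only the area of the set on each sphere. For NTA domains its square function characterizes tangent points almost everywhere. For arbitrary Borel sets we obtain a strengthening of the rectifiability theorem of Fleschler, Tolsa and Villa.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In this article we prove a traveling salesman theorem for Carleson's $\eps^2$ square function. The underlying question is what the traces of a set $\Omega\subset\R^n$ on spheres reveal about its boundary. The known answers say when the boundary is rectifiable, uniformly rectifiable, or of class $C^{1,\alpha}$. We show that these traces measure the perimeter of $\Omega$, up to a dimensional constant, for every Borel set of finite measure.

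The subject begins in the plane. Let $\Omega^+$ be a Jordan domain with exterior $\Omega^-$, and let $I^\pm(x,r)$ be a longest arc of $\Omega^\pm\cap\partial B(x,r)$. The function
\[
\eps(x,r):=\frac1r\max_{\pm}\left|\pi r-\mathcal H^1(I^\pm(x,r))\right|
\]
arose from the two-phase problem for harmonic measure \cite{Bi87,BCGJ89}. Carleson conjectured that, outside a set of zero length, the tangent points of $\partial\Omega^+$ are exactly the points where $\int_0^1\eps(x,r)^2\frac{dr}r$ is finite. Finiteness at tangent points is in \cite{Bi87}, and the converse was proved by Jaye, Tolsa and Villa \cite{JTV21}.

For a Borel set $\Omega\subset\R^n$, $n\ge2$, Fleschler, Tolsa and Villa \cite{FTV23,FTV24} introduced
\[
\eps_n(x,r):=\frac1{r^{n-1}}\inf_{H}\HH\big((\Omega\,\Delta\,H)\cap\partial B(x,r)\big),
\]
where $H$ ranges over the half-spaces with $x\in\partial H$.\footnote{They work with a pair of disjoint sets $\Omega^\pm$. The coefficient of the pair dominates the one written here for $\Omega=\Omega^+$.} They proved that the points where $\int_0^1\eps_n(x,r)^2\frac{dr}r<\infty$ form a rectifiable set.

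To obtain a formula for area one must decide where to center the spheres. Boundary points do not work (see Example \ref{ex:slab}), and we use the following centers instead. Say that $\Omega$ \emph{bisects} a ball $B$ if $|\Omega\cap B|=\frac12|B|$. Put
\[
\beps(x,R)^2:=\frac1{R^{n+1}}\int_0^R\eps_n(x,r)^2\,r^n\,dr .
\]
For a dyadic cube $Q\subset\R^n$ with side length $\ell(Q)$, define
\[
\eps(Q):=\sup\big\{\beps(x,100\,\ell(Q)):\ x\in Q\text{ and $\Omega$ bisects }B(x,\ell(Q))\big\},
\]
with $\eps(Q)=0$ if there is no such $x$. We can now state the main theorem.

\begin{theorem}\label{t:main}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a Borel set with $|\Omega|<\infty$. Then
\begin{equation}\label{e:main}
C^{-1}\Per(\Omega)\le\sum_{Q}\eps(Q)^2\,\ell(Q)^{n-1}\le C\Per(\Omega),
\end{equation}
where the sum runs over all dyadic cubes and $C$ depends only on $n$. In particular, $\Omega$ has finite perimeter if and only if the sum is finite.
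\end{theorem}

Behind Theorem \ref{t:main} there is an identity. Let $\gamma_{x,r}$ be the Gaussian probability measure with mean $x$ and covariance $r^2\,\mathrm{Id}$, and put $u(x,r):=\gamma_{x,r}(\Omega)$. The \emph{Gaussian $\beta$-number} of $\Omega$ is given by
\begin{equation}\label{e:betagamma}
\beta_\gamma(x,r)^2:=\min_H\int_{\Omega\Delta H}\frac{\dist(y,\partial H)}{r}\,d\gamma_{x,r}(y),
\end{equation}
where $H$ ranges over the half-spaces with $\gamma_{x,r}(H)=u(x,r)$. When $\partial\Omega$ is a graph close to $\partial H$, the integral is comparable to a weighted mean square of the height of the graph. So $\beta_\gamma$ is an $L^2$ version of Jones' coefficient that makes sense for every set. Let $I:=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{t:identity}
Let $\Omega\subset\R^n$ be a Borel set with $0<|\Omega|<\infty$. Then
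\begin{equation}\label{e:identity}
\Per(\Omega)=\int_0^\infty\!\!\int_{\R^n}\Big(1+\frac{r|\nabla u(x,r)|}{I(u(x,r))}\Big)\,\beta_\gamma(x,r)^2\,\frac{dx\,dr}{r^2},
\end{equation}
and the factor in parentheses always lies between $1$ and $2$.
\end{theorem}

Our last result returns to tangents. Carleson's coefficient compares two lengths, whereas $\eps_n$ compares two shapes. The direct analogues of a comparison of lengths are
\begin{gather*}
\earea(x,r):=\frac1{r^{n-1}}\Big|\HH(\Omega\cap\partial B(x,r))-\tfrac12\HH(\partial B(x,r))\Big|,\\
v(x,r):=\Big|\frac{2\,|\Omega\cap B(x,r)|}{|B(x,r)|}-1\Big|.
\end{gather*}
These can vanish identically on surfaces that are not flat (see Example \ref{ex:cone}). This is why coefficients of this kind were set aside in \cite{FTV23}; see also the discussion in \cite{CET26}. We show that they nevertheless carry all the quantitative information that is needed. Tangent points and NTA domains are defined in Section \ref{s:prelim}.

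\begin{theorem}\label{t:area}
Let $n\ge2$.
\begin{itemize}
\item[(a)] There is $\tau_0=\tau_0(n)>0$ such that, for every Borel set $\Omega\subset\R^n$, the set
\[
\Big\{x\in\R^n:\ \int_0^1v(x,r)^2\,\frac{dr}r<\infty\quad\text{and}\quad\limsup_{r\to0}\beps(x,r)<\tau_0\Big\}
\]
is $(n-1)$-rectifiable.
\item[(b)] Let $\Omega$ be a bounded NTA domain. Then for $\HH$-almost every $x\in\partial\Omega$,
\[
x\text{ is a tangent point}\iff\int_0^1\earea(x,r)^2\,\frac{dr}r<\infty\iff\int_0^1v(x,r)^2\,\frac{dr}r<\infty .
\]
\end{itemize}
\end{theorem}

Part (a) contains \cite[Theorem A]{FTV23}, by \eqref{e:chain} below. It replaces the square summability of $\eps_n$ by mere smallness, and asks for summability only of the scalar quantity $v$. In part (b) nothing is assumed about the shape of the traces. Examples \ref{ex:mixing} and \ref{ex:layers} show that neither the smallness in (a) nor the connectivity in (b) can simply be dropped.

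\begin{remark}
For disjoint open sets $\Omega_1,\Omega_2$, the spectral functions $a(x,r)$ of \cite{FTV24} and $\lambda(x,r)$ of \cite{CET26} both dominate $\eps_n(x,r)^2$ up to a constant. So if $|\Omega_1|<\infty$, the first inequality in \eqref{e:main} bounds $\Per(\Omega_1)$ by the corresponding spectral sums. We do not claim the reverse bound for these functions, since they detect sets of zero $\HH$ measure.
\end{remark}

\subsection{Related literature}
Jones' traveling salesman theorem \cite{Jo90}, extended to curves in $\R^n$ by Okikiolu \cite{Ok92}, compares the length of a curve with its diameter plus a square sum of $\beta$-numbers. For Ahlfors regular sets of higher dimension the corresponding theory is due to David and Semmes \cite{DS91}. Azzam and Schul \cite{AS18}, Villa \cite{Vi19} and Hyde \cite{Hy22} went beyond Ahlfors regularity by using $\beta$-numbers built from Hausdorff content. In their theorems the surface whose measure is estimated satisfies a lower regularity or topological condition, or else an additional term appears. Theorems \ref{t:main} and \ref{t:identity} are restricted to codimension one, but they need neither.

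For Carleson's coefficients, the closest predecessor of Theorem \ref{t:main} is due to Casey, Tolsa and Villa \cite{CTV25}. They assume that the boundary is Ahlfors regular, and show that $\eps_n^2$ satisfies a Carleson measure estimate exactly when there are corkscrew balls on both sides. There the bound on the area is a hypothesis, while in \eqref{e:main} it is a conclusion. Power decay of spherical functions was studied by Casey \cite{Ca24} in the plane. Casey, Engelstein and Toro \cite{CET26}, whose paper prompted this one, proved that power decay of $\lambda$ forces a $C^{1,\beta}$ boundary in every dimension. Tolsa and Wang \cite{TW26} characterized $C^{1,\alpha}$ domains, among those with Ahlfors regular boundary, by the bound $\eps_n\lesssim r^\alpha$.

We borrow several ideas. The quantity \eqref{e:betagamma} is the asymmetry used by Eldan \cite{El15} and by Barchiesi, Brancolini and Julin \cite{BBJ17} in stability estimates for Gaussian isoperimetry. Differentiating $I$ along a diffusion is the method of Bakry and Ledoux \cite{BL96}, and the error terms it produces were exploited in \cite{CK01,MN15}. Recovering the perimeter from the heat flow goes back to De Giorgi \cite{DG54}. Thus the ingredients of Theorem \ref{t:identity} are classical, although we do not know of an earlier statement of \eqref{e:identity}.

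The surfaces used in Section \ref{s:geometric} are those of the thresholding scheme of Merriman, Bence and Osher \cite{MBO94}. Lemma \ref{l:coherence} is a variant of the flatness results of \cite{FTV23}, where antipodal symmetry is also used. In Section \ref{s:stopping} the stopping function comes from \cite{DS91,Le99}, and the use of real analyticity in a blow-up comes from \cite{JTV21}. On Lipschitz graphs of small slope, smoothed versions of $v$ are estimated by Fourier analysis in \cite{JTV21,FTV23,TW26}, and \cite{TW26} uses radial kernels with compact spectrum for this purpose.

\subsection{Strategy of the proof}
The proof of Theorem \ref{t:main} has two steps.
\begin{enumerate}
\item[(i)] (Monotonicity) The quantity $\frac1r\int I(u(x,r))\,dx$ decreases from $\Per(\Omega)$ to $0$ as $r$ grows, and its derivative gives \eqref{e:identity}. On bisected balls $\beta_\gamma$ controls $\beps$, so the second inequality in \eqref{e:main} follows.
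\item[(ii)] (First variation) Mollify $\one_\Omega$ at scale $r$, and let $\Sigma_r$ be the set where the result equals $\frac12$. As $r$ varies, the area of $\Sigma_r$ changes at a rate given by velocity times curvature. Where $\Omega$ is nearly flat, each factor is controlled by $\beps$, which produces the exponent $2$.
\end{enumerate}
The main difficulty emphasized in \cite{CET26} is that the best hemispheres on different spheres need not be related. In (ii) we need only a qualitative statement in this direction. The reason is that the velocity and the curvature are controlled by integrals against even kernels, and these do not see which hemisphere is chosen.

For Theorem \ref{t:area} we use that the velocity is controlled by $v$ alone. Theorem \ref{t:identity} bounds the square integral of the curvature by the very area $\mathcal A$ that we wish to estimate. The outcome is an inequality $\mathcal A\lesssim1+\sigma\mathcal A$ with $\sigma$ small.

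\subsection{Outline of the article}
Section \ref{s:prelim} contains notation, examples and the results that we quote. In Section \ref{s:analytic} we prove Theorem \ref{t:identity} and carry out step (i). In Section \ref{s:geometric} we carry out step (ii) and finish the proof of Theorem \ref{t:main}. Section \ref{s:stopping} contains the proof of Theorem \ref{t:area}.

\section{Examples and Preliminaries}\label{s:prelim}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$, and $A\approx B$ if $A\lesssim B\lesssim A$. Balls are open. The content $\HH_\infty(F)$ is the infimum of $\sum r_i^{n-1}$ over all covers of $F$ by balls of radii $r_i$. It is upper semicontinuous under Hausdorff convergence of compact sets. A set is \emph{rectifiable} if countably many Lipschitz images of $\R^{n-1}$ cover it up to an $\HH$-null set.

We use the basic theory of sets of finite perimeter \cite{Ma12}. The perimeter is lower semicontinuous in $L^1$, and subsets of a fixed ball with bounded perimeter are precompact in $L^1$. The essential boundary of a set of finite perimeter, which consists of the points where the set has neither density $0$ nor density $1$, is rectifiable.

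Given $\Omega$, put $f:=2\cdot\one_\Omega-1$ and let $M(x,r)$ be the average of $f$ over $B(x,r)$. Thus $v=|M|$, and $\Omega$ bisects $B(x,r)$ exactly when $M(x,r)=0$. We also need two solid flatness coefficients,
\[
b(x,r):=\inf_{H:\,x\in\partial H}\frac{|(\Omega\Delta H)\cap B(x,r)|}{r^n},\qquad
\beta(x,r):=\inf_{H}\frac{|(\Omega\Delta H)\cap B(x,r)|}{r^n},
\]
where $H$ denotes a half-space. The functions $M$ and $b$ are locally Lipschitz in $(x,r)$, with gradients $\lesssim1/r$. The function $\beps$ is continuous, by the continuity of translations in $L^1$.

\subsection{Relationship between the coefficients}
On a sphere centered at $0$, an even function integrates to zero against $\operatorname{sign}(y\cdot e)$, for every $e$. Hence, if $\psi$ is even, $|\psi|\le1$ and $\spt\psi\subset\overline{B(0,R)}$, then
\begin{equation}\label{e:even}
\frac1{R^n}\Big|\int f(x+y)\psi(y)\,dy\Big|\le\frac2{R^n}\int_0^R\eps_n(x,r)\,r^{n-1}\,dr\lesssim\beps(x,R).
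\end{equation}
The last step is the Cauchy--Schwarz inequality. In the same way one finds $v(x,R)^2\lesssim R^{-n-1}\int_0^R\earea(x,r)^2r^n\,dr$. Since $\earea\le\eps_n$, Fubini's theorem gives
\begin{equation}\label{e:chain}
\int_0^1v^2\,\frac{dr}r\lesssim\int_0^1\earea^2\,\frac{dr}r\le\int_0^1\eps_n^2\,\frac{dr}r,
\qquad\text{and clearly}\qquad
\beps(x,R)^2\le\int_0^R\eps_n^2\,\frac{dr}r .
\end{equation}

\begin{example}\label{ex:slab}
Let $\Omega=(0,1)^{n-1}\times(0,t)$ with $t$ small. Then $\Per(\Omega)\approx1$, but $\eps_n(x,r)\approx1$ for all $x\in\partial\Omega$ and $Ct<r<1$. With centers on $\partial\Omega$, these scales alone would contribute about $\log(1/t)$ to the sum in \eqref{e:main}.
\end{example}

\begin{example}\label{ex:cone}
Let $\Omega=\{(y,z)\in\R^m\times\R^m:|y|<|z|\}$. Each point of $\partial\Omega$ is fixed by an isometry that exchanges $\Omega$ with its exterior. So $\earea$ and $v$ vanish on $\partial\Omega$ at all scales.
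\end{example}

\begin{example}\label{ex:mixing}
Let $F$ be any compact set with $|F|=0$. Divide each Whitney cube of $\R^n\setminus F$ of side $\ell\le1$ into cubes of side $\ell^2$, and put one half of each small cube into $\Omega$. For $x\in F$ and small $r$, only cubes within $Cr^2$ of $\partial B(x,r)$ contribute to $M(x,r)$. Thus $v(x,r)\lesssim r$ on $F$, although $F$ may have dimension $n$.
\end{example}

\begin{example}\label{ex:layers}
Let $\Omega$ be the union of the slabs $\{2^k<(-1)^kx_n<2^{k+1}\}$, $k\in\mathbb Z$. This open set has corkscrew balls on both sides. On $\{x_n=0\}$ the coefficient $\earea$ vanishes at all scales, but there are no tangent points on this plane.
\end{example}

\subsection{Domains and tangents}

\begin{definition}\label{d:NTA}
A bounded domain $\Omega$ is \emph{NTA} if there are $K\ge1$ and $r_0>0$ with the following properties.
\begin{itemize}
\item[(i)] For $x\in\partial\Omega$ and $r<r_0$, both $\Omega\cap B(x,r)$ and $B(x,r)\setminus\overline\Omega$ contain a ball of radius $r/K$.
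\item[(ii)] Any $p,q\in\Omega$ are joined in $\Omega$ by a curve of length at most $K|p-q|$, every point $z$ of which satisfies $K\dist(z,\partial\Omega)\ge\min(|z-p|,|z-q|)$.
\end{itemize}
\end{definition}

This is a standard equivalent form of the definition in \cite{JK82}. A point $x\in\partial\Omega$ is a \emph{tangent point} if there is a unit vector $e$ with the following property. For each $a\in(0,1)$ there is $r>0$ such that the cone $\{y\in B(x,r):(y-x)\cdot e>a|y-x|\}$ lies in $\Omega$ and the opposite cone lies in $\R^n\setminus\overline\Omega$. The tangent points form a Borel set.

The next three facts are used only for Theorem \ref{t:area}(b).
\begin{itemize}
\item[(F1)] If $D$ is the region above a Lipschitz graph, then its coefficient satisfies $\int_0^1\eps_n(x,r)^2\frac{dr}r<\infty$ for $\HH$-a.e.\ $x\in\partial D$. This is a special case of the main theorem of \cite{CTV25}, and also of \cite[Theorems C and D]{FTV24}.
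\item[(F2)] Let $Z$ be the zero set of a nonzero real analytic function on $\R^n$. Then $\HH$-a.e.\ point of $Z$ has a neighborhood in which $Z$ is an analytic hypersurface. This follows from \L ojasiewicz's stratification; see \cite{BM88}.
\item[(F3)] A Borel set of positive $\HH$ measure contains a compact set $E$ with $\HH(E)>0$ and $\sup_{x,r}r^{1-n}\HH(E\cap B(x,r))<\infty$. Such a set has positive upper density at almost all of its points \cite[Chapters 2 and 5]{Fa85}.
\end{itemize}

We end this section with a standard bound for separating sets.

\begin{lemma}\label{l:content}
Let $F_1,F_2\subset B(x,R)$ be measurable, and suppose that every closed segment from $F_1$ to $F_2$ meets $Z$. Then $|F_1||F_2|\lesssim R^{n+1}\HH_\infty(Z\cap B(x,R))$.
\end{lemma}

\begin{proof}
Let $R=1$. It suffices to show that the pairs $(p,q)\in B(x,1)^2$ whose segment meets a given ball $B(z,s)$, $s\le1$, have measure $\lesssim s^{n-1}$. Such a pair satisfies $(1-t)p+tq\in B(z,3s)$ for some $t\in s\mathbb Z\cap[0,1]$. There are $\lesssim1/s$ values of $t$. Each accounts for measure $\lesssim s^n$, because $\max(t,1-t)\ge\frac12$.
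\end{proof}

\section{The Analytic Argument}\label{s:analytic}

In this section we prove Theorem \ref{t:identity} and deduce that the perimeter controls the sum in \eqref{e:main}. Assume $0<|\Omega|<\infty$. Then $u$ is smooth, $0<u<1$, and
\begin{equation}\label{e:heat}
\partial_ru=r\Delta u,\qquad r\nabla u(x,r)=\int_\Omega\frac{y-x}r\,d\gamma_{x,r}(y).
\end{equation}
Here and below $\nabla$ and $\Delta$ act on the space variable. A direct computation shows that $I''=-1/I$ on $(0,1)$.

\begin{lemma}\label{l:deficit}
We have $\beta_\gamma^2=I(u)-r|\nabla u|$. In particular $r|\nabla u|\le I(u)$.
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$, and write $\gamma=\gamma_{0,1}$. Let $H=\{y\cdot e>s\}$ with $|e|=1$ and $\gamma(H)=u$. Then $\int_Hy\cdot e\,d\gamma=\Phi'(s)=I(u)$. Since $H$ and $\Omega$ have the same Gaussian measure,
\[
\int_{\Omega\Delta H}|y\cdot e-s|\,d\gamma=\int(\one_H-\one_\Omega)(y\cdot e-s)\,d\gamma=I(u)-e\cdot\nabla u .
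\]
Now minimize over $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:identity}]
By Lemma \ref{l:deficit} the factor in \eqref{e:identity} lies in $[1,2]$, and its product with $\beta_\gamma^2$ is
\[
D:=\frac{I(u)^2-r^2|\nabla u|^2}{I(u)} .
\]
Put
\[
\mathcal E:=\int_0^\infty\!\!\int_{\R^n}D\,\frac{dx\,dr}{r^2},\qquad P(r):=\frac1r\int_{\R^n}I(u(x,r))\,dx .
\]
We must show that $\mathcal E=\Per(\Omega)$, so we may assume that at least one of the two is finite.

We have two bounds for $P$. First, by Lemma \ref{l:deficit} and \eqref{e:heat},
\begin{equation}\label{e:Pbounds}
\int|\nabla u(x,r)|\,dx\le P(r)\le\frac{C|\Omega|}r+\frac1r\int D(x,r)\,dx .
\end{equation}
Second, if $\Per(\Omega)<\infty$, the Gaussian isoperimetric inequality (\cite{ST74,Bo75}; see \cite{BBJ17} for this form) states that
\[
I(u(x,r))\le r\int_{\partial^*\Omega}(2\pi r^2)^{-n/2}e^{-|y-x|^2/2r^2}\,d\HH(y),
\]
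where $\partial^*\Omega$ is the reduced boundary. Integrating in $x$ gives
\begin{equation}\label{e:PlePer}
P(r)\le\Per(\Omega).
\end{equation}
By \eqref{e:Pbounds} or \eqref{e:PlePer}, $P$ is locally integrable on $(0,\infty)$.

Let $w:=I(u)/r$. From \eqref{e:heat} and $I''=-1/I$ we get
\[
\partial_rw-r\Delta w=-\frac{I(u)}{r^2}-I''(u)|\nabla u|^2=-\frac D{r^2}.
\]
Multiply by $\zeta(x/R)$, where $\zeta\in C_c^\infty$ is radially nonincreasing with $\zeta(0)=1$, and integrate over $\R^n\times(r_1,r_2)$. After integration by parts, the term containing $\Delta w$ is at most $CR^{-2}\int_{r_1}^{r_2}rP(r)\,dr$ in absolute value. Letting $R\to\infty$, monotone convergence gives
\begin{equation}\label{e:monotonicity}
P(r_1)=P(r_2)+\int_{r_1}^{r_2}\!\!\int_{\R^n}D\,\frac{dx\,dr}{r^2},\qquad0<r_1<r_2 .
\end{equation}
So $P$ is nonincreasing, and $\mathcal E\le\Per(\Omega)$ by \eqref{e:PlePer}. In particular $\mathcal E<\infty$ in either case.

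It now follows from \eqref{e:Pbounds} that $\int_1^\infty P(r)\frac{dr}r<\infty$. Hence $P(r)\to0$ as $r\to\infty$, and \eqref{e:monotonicity} yields $P(r)\le\mathcal E$ for all $r$. Finally $u(\cdot,r)\to\one_\Omega$ in $L^1$ as $r\to0$. By lower semicontinuity and \eqref{e:Pbounds},
\[
\Per(\Omega)\le\liminf_{r\to0}\int|\nabla u(x,r)|\,dx\le\mathcal E. \qedhere
\]
\end{proof}

Next we compare $\beta_\gamma$ with the other coefficients.

\begin{lemma}\label{l:compare}
Let $|x-z|\le nr$. Then $\beta(z,2r)\lesssim\beta_\gamma(x,r)$. If moreover $\Omega$ bisects $B(z,\ell)$ for some $\ell\in[r/2,r]$, then $\beps(z,100\ell)\lesssim\beta_\gamma(x,r)$.
\end{lemma}

\begin{proof}
Let $r=1$, $B=B(z,100)$ and $\beta_\gamma=\beta_\gamma(x,1)$, and let $H$ be optimal in \eqref{e:betagamma}. The Gaussian density is $\gtrsim1$ on $B$, so
\[
\int_{(\Omega\Delta H)\cap B}\dist(y,\partial H)\,dy\lesssim\beta_\gamma^2 .
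\]
Splitting at distance $t$ from $\partial H$ gives $|(\Omega\Delta H)\cap B|\lesssim t+\beta_\gamma^2/t$ for all $t>0$. Therefore $|(\Omega\Delta H)\cap B|\lesssim\beta_\gamma$, which proves the first claim.

For the second we may assume that $\beta_\gamma$ is small, since $\beps\lesssim1$. As $\Omega$ bisects $B(z,\ell)$, the half-space $H$ bisects it up to an error $\lesssim\beta_\gamma$. Hence $s:=\dist(z,\partial H)\lesssim\beta_\gamma$. Let $H_z$ be the translate of $H$ with $z\in\partial H_z$. Then
\[
\int_{(\Omega\Delta H_z)\cap B}\dist(y,\partial H_z)\,dy\le\int_{(\Omega\Delta H)\cap B}\big(\dist(y,\partial H)+s\big)\,dy+s\,|(H\Delta H_z)\cap B|\lesssim\beta_\gamma^2 .
\]
The part of $\partial B(z,\rho)$ within $t\rho$ of $\partial H_z$ has area $\lesssim t\rho^{n-1}$. So the integral of $\dist(\cdot,\partial H_z)$ over any subset of this sphere of area $a\rho^{n-1}$ is $\gtrsim a^2\rho^n$. In polar coordinates, the left side above is therefore $\gtrsim\int_0^{100}\eps_n(z,\rho)^2\rho^n\,d\rho$.
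\end{proof}

\begin{corollary}\label{c:upper}
We have $\sum_Q\eps(Q)^2\ell(Q)^{n-1}\lesssim\Per(\Omega)$.
\end{corollary}

\begin{proof}
By Lemma \ref{l:compare}, $\eps(Q)\lesssim\beta_\gamma(x,r)$ for all $(x,r)\in Q\times[\ell(Q),2\ell(Q))$. These boxes are disjoint, and their measure with respect to $dx\,dr/r^2$ is $\frac12\ell(Q)^{n-1}$. Now apply Theorem \ref{t:identity}.
\end{proof}

\section{The Geometric Argument}\label{s:geometric}

In this section we bound the perimeter by the square sum. We first show that smallness of $\beps$ at sufficiently many centers forces $\Omega$ to be close to a single half-space.

\begin{lemma}\label{l:coherence}
For all $\theta,\eta>0$ there is $\tau=\tau(n,\theta,\eta)>0$ with the following property. Suppose that $Z\subset B(x,\ell)$ satisfies $\HH_\infty(Z)\ge\theta\ell^{n-1}$, and that $\beps(z,100\ell)\le\tau$ for all $z\in Z$. Then $b(z,50\ell)\le\eta$ for all $z\in Z$.
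\end{lemma}

\begin{proof}
Take $x=0$ and $\ell=1$. If the lemma fails, there are $f_j$ and $Z_j$ satisfying the hypotheses with $\tau_j\to0$, and points $z_j\in Z_j$ at which the conclusion fails.

\medskip
\noindent\textbf{Step 1: Compactness.} For $z\in Z_j$ and an orthogonal matrix $O$, let $T_z(y):=z+O(y-z)$. Comparing with a hemisphere on each sphere about $z$, and using the last inequality in \eqref{e:even}, we get
\[
\|f_j\circ T_z^{\pm1}-f_j\|_{L^1(B(z,100))}\lesssim\|O-\mathrm{Id}\|+\tau_j .
\]
Choose $z,\tilde z\in Z_j$ such that $w:=\tilde z-z$ has length at least $c(n,\theta)$. The map $T_{\tilde z}\circ T_z^{-1}$ is the translation by $w-Ow$. For $0<t<1/10$ let
\[
\mathcal C_t:=\{O_1w-O_2w:\ \|O_1-\mathrm{Id}\|\le t,\ \|O_2-\mathrm{Id}\|\le t\}.
\]
This is the set of chords of a spherical cap. It has nonempty interior, because the tangent spaces at two nearby distinct points of a sphere span $\R^n$. Hence $\mathcal C_t-\mathcal C_t$ contains a ball $B(0,\rho)$ with $\rho=\rho(n,\theta,t)>0$. Each $\xi$ in this ball is a sum of four vectors $\pm(w-Ow)$ with $\|O-\mathrm{Id}\|\le t$. Therefore
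\[
\|f_j(\cdot+\xi)-f_j\|_{L^1(B(0,85))}\lesssim t+\tau_j\qquad\text{for }|\xi|<\rho .
\]
By the Kolmogorov--Riesz theorem, a subsequence of $f_j$ converges in $L^1(B(0,80))$ to a function $f$ with values $\pm1$. We may also assume that $\overline{Z_j}$ converges to a compact set $Z_\infty$, and that $z_j\to z_\infty$. Then $\HH_\infty(Z_\infty)\ge\theta$.

\medskip
\noindent\textbf{Step 2: The limit is a half-space.} The integral $\int_0^{75}\eps_n(z,r)r^{n-1}dr$ is continuous under this convergence. So for $z\in Z_\infty$ and a.e.\ $r<75$, there is a unit vector $e_{z,r}$ with
\begin{equation}\label{e:hemi}
f(y)=\operatorname{sign}((y-z)\cdot e_{z,r})\qquad\text{for a.e. }y\in\partial B(z,r).
\end{equation}
In particular $f(2z-y)=-f(y)$ a.e.\ in $B(z,75)$. Composing two such reflections gives $f(y+2(\tilde z-z))=f(y)$ a.e.\ in $B(0,70)$, for all $z,\tilde z\in Z_\infty$.

Let $W$ be the space of vectors $\xi$ such that $\partial_\xi f=0$ in $B(0,70)$ in the sense of distributions. By taking difference quotients, we see that $W$ contains every limit of $(\tilde z-z)/|\tilde z-z|$ with $z,\tilde z\in Z_\infty$ and $|\tilde z-z|\to0$. Hence the orthogonal projection onto $W$ is bi-Lipschitz on every sufficiently small piece of $Z_\infty$. Since $\HH(Z_\infty)>0$, this forces $\dim W\ge n-1$.

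Thus in $B(0,70)$ the function $f$ depends only on $y\cdot e$, for some unit vector $e$. Choose $r\in(50,69)$ such that this and \eqref{e:hemi} both hold a.e.\ on $\partial B(z_\infty,r)$. The hemisphere in \eqref{e:hemi} is then invariant under all orthogonal maps about $z_\infty$ that fix $e$, so its pole is $\pm e$. It follows that $f(y)=\pm\operatorname{sign}((y-z_\infty)\cdot e)$ a.e.\ in $B(z_\infty,r)$. This contradicts the choice of $z_j$.
\end{proof}

We now introduce the surfaces $\Sigma_r$. Fix a nonnegative radial Schwartz function $\varphi$ with integral $1$, whose support is not contained in $\overline{B(0,1)}$. Only two such functions will be used, each depending only on $n$. Put
\[
U(y,r):=\int f(y+rz)\varphi(z)\,dz,\qquad\Sigma_r:=\{y:U(y,r)=0\}.
\]
Then $U$ is smooth, $|U|\le1$, and its derivatives of order $k$ in $(y,r)$ are at most $C_kr^{-k}$. Where $\nabla U\ne0$, the surface $\Sigma_r$ has unit normal, normal velocity and mean curvature
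\[
\nu:=\frac{\nabla U}{|\nabla U|},\qquad V:=-\frac{\partial_rU}{|\nabla U|},\qquad
\kappa:=\dv\nu=\frac{|\nabla U|^2\Delta U-\nabla^2U(\nabla U,\nabla U)}{|\nabla U|^3}.
\]

Let $\chi$ be a compactly supported Lipschitz function on $\R^n\times[r_1,r_2]$, and suppose that $\nabla U\ne0$ on $\{U=0\}\cap\spt\chi$. The first variation formula reads
\begin{equation}\label{e:firstvar}
\int_{\Sigma_{r_2}}\chi\,d\HH-\int_{\Sigma_{r_1}}\chi\,d\HH=\int_{r_1}^{r_2}\!\!\int_{\Sigma_r}\big(\dot\chi+\chi V\kappa\big)\,d\HH\,dr,
\end{equation}
where $\dot\chi$ is the derivative of $\chi$ along the trajectories $dy/dr=V\nu$. Indeed, after a partition of unity we may parametrize the surfaces by these trajectories. Along them $\chi$ is Lipschitz, and the area element has logarithmic derivative $V\kappa$.

\begin{definition}
Let $e$ be a unit vector. The triple $(x,r,e)$ is \emph{$\sigma$-flat} if, on $B(x,10r)$, the functions $U$, $r\partial_rU$, $r\nabla U$ and $r^2\nabla\partial_rU$ at scale $r$ differ by at most $\sigma$ from those of the half-space $\{y:(y-x)\cdot e>0\}$.
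\end{definition}

\begin{lemma}\label{l:surface}
Let $(x,r,e)$ be $\sigma$-flat, with $\sigma$ smaller than a dimensional constant. Put $\Pi:=x+e^\perp$, and write $y'$ for the orthogonal projection of $y$ onto $\Pi$.
\begin{itemize}
\item[(i)] The set $\Sigma_r\cap B(x,10r)$ lies within $C\sigma r$ of $\Pi$. It is a $C\sigma$-Lipschitz graph over a subset of $\Pi$ that contains $\Pi\cap B(x,9r)$. On it we have $r|\nabla U|\approx1$ and $|V|\lesssim\sigma$.
\item[(ii)] If $y\in\Sigma_r\cap B(x,10r)$, $z\in B(x,10r)$ and $\dist(z,\Pi)\le r$, then
\[
\frac{|(y-z)\cdot e|}r+|V(y,r)|\lesssim|U(z,r)|+r|\partial_rU(z,r)|+\sigma\,\frac{|y'-z'|}r .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For the half-space we have $U=p(t)$ and $r\partial_rU=-tp'(t)$, where $t=(y-x)\cdot e/r$. The function $p$ is odd and nondecreasing, and $p'(t)=2\int_{\{z\cdot e=t\}}\varphi\,d\HH$ is positive on $[-1,1]$. So the zeros of $U$ in $B(x,10r)$ satisfy $|t|\lesssim\sigma$, and $r|\partial_rU|\lesssim\sigma$ there.

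In the convex set $B(x,10r)\cap\{|t|\le1\}$ we have $\partial_eU\approx1/r$, while the derivatives of $U$ and $r\partial_rU$ parallel to $\Pi$ are $\lesssim\sigma/r$. This gives (i). For (ii), integrate $\nabla U$ along the segment from $z$ to $y$. Since $U(y,r)=0$, we get $|(y-z)\cdot e|\lesssim r|U(z,r)|+\sigma|y'-z'|$. Integrating $\nabla(r\partial_rU)$ along the same segment then gives the bound for $V$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $|\Omega|>0$. Let $S$ be the sum in \eqref{e:main}. By Corollary \ref{c:upper}, it remains to show that $\Per(\Omega)\lesssim S$.

Take $\varphi$ supported in $B(0,2)$. Then $b(y,20r)\le\delta$ implies that $(y,r,e)$ is $C\delta$-flat, where $e$ is the inner normal of an optimal half-space. Fix a small $\delta_0=\delta_0(n)$, and a Lipschitz function $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\delta_0/2]$ and $0$ on $[\delta_0,\infty)$. Put
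\[
\chi(y,r):=\zeta(b(y,20r)),\qquad A(r):=\int_{\Sigma_r}\chi\,d\HH .
\]
On $\spt\chi$ we have $|\Omega\cap B(y,20r)|\gtrsim r^n$. Since $|\Omega|<\infty$, the function $\chi$ vanishes for large $r$, and it has compact support in each $\R^n\times[r_1,r_2]$ with $r_1>0$. By Lemma \ref{l:surface}, formula \eqref{e:firstvar} applies, and $\Sigma_r\cap\spt\chi$ has area $\lesssim r^{n-1}$ in every ball of radius $r$.

For $\ell\in2^{\mathbb Z}$ let $Z_\ell:=\{M(\cdot,\ell)=0\}$. Let $\eps^*(y,\ell)$ be the maximum of $\eps(Q)$ over the dyadic cubes of side $\ell$ that meet $B(y,\ell)$. Thus $\beps(z,100\ell)\le\eps^*(y,\ell)$ for all $z\in Z_\ell\cap B(y,\ell)$.

\medskip
\noindent\textbf{Step 1:} We show that $A(r)\lesssim S$ for all $r$.

Let $\ell/2<r\le\ell$, and let $y\in\Sigma_r$ satisfy $b(y,20r)\le\delta_0$, with normal $e$. If $\xi\perp e$ and $|\xi|\le\ell/2$, then $M(\cdot,\ell)$ has opposite signs at the points $y+\xi\pm\frac\ell2e$. So the segment between them meets $Z_\ell$. This has two consequences. First, by projection,
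\begin{equation}\label{e:bigZ}
\HH_\infty(Z_\ell\cap B(y,\ell))\gtrsim\ell^{n-1}.
\end{equation}
Second, there is a point $z\in Z_\ell$ on the line $y+\R e$ with $|y-z|\le\ell/2$.

Write $\eps^*=\eps^*(y,\ell)$. The kernels $\varphi$, $\dv(z\varphi(z))$ and $\nabla^2\varphi$ are even, so \eqref{e:even} gives
\[
|U(z,r)|+r|\partial_rU(z,r)|+r^2|\nabla^2U(z,r)|\lesssim\beps(z,2r)\lesssim\eps^*.
\]
By Lemma \ref{l:surface}(ii), $|y-z|\lesssim r\eps^*$ and $|V(y,r)|\lesssim\eps^*$. Consequently
\[
r|\kappa(y,r)|\lesssim r^2|\nabla^2U(y,r)|\lesssim r^2|\nabla^2U(z,r)|+|y-z|/r\lesssim\eps^*.
\]

We also have $b(y,20r)\lesssim b(z,50\ell)+|y-z|/r$. By \eqref{e:bigZ} and Lemma \ref{l:coherence}, there is therefore $\tau=\tau(n)>0$ such that $\eps^*\le\tau$ implies $b(y,20r)<\delta_0/2$. In that case $\dot\chi(y,r)=0$. In all cases $|\dot\chi|\lesssim1/r$. Hence
\[
|\dot\chi+\chi V\kappa|\lesssim\frac{\eps^*(y,\ell)^2}r\qquad\text{on }\Sigma_r\cap\spt\chi .
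\]
The integral of the left side over $\Sigma_r$ and $r\in(\ell/2,\ell]$ is thus $\lesssim\sum_{\ell(Q)=\ell}\eps(Q)^2\ell^{n-1}$. Summing over $\ell$ and using \eqref{e:firstvar} with $r_2$ large completes Step 1.

\medskip
\noindent\textbf{Step 2:} We approximate $\Omega$ by sets of perimeter $\lesssim S$.

Let $G_\ell:=\{M(\cdot,\ell)>0\}$. Tile $\R^n$ by cubes $T$ of side $\ell/(4n)$, and let $\Omega_\ell$ be the union of those with $|T\cap G_\ell|>|T|/2$. If $\mathbb E_\ell$ denotes averaging over the tiles, then
\[
|G_\ell\,\Delta\,\Omega|\le\|M(\cdot,\ell)-f\|_{L^1},\qquad|\Omega_\ell\,\Delta\,\Omega|\le2\|\mathbb E_\ell\one_{G_\ell}-\one_\Omega\|_{L^1}.
\]
Hence $\Omega_\ell\to\Omega$ in $L^1$ as $\ell\to0$.

The perimeter of $\Omega_\ell$ is at most $\ell^{n-1}$ times the number of faces that separate a tile of $\Omega_\ell$ from a tile of its complement. Let $x$ be the center of such a face. Both $G_\ell$ and its complement have measure $\gtrsim\ell^n$ in $B(x,\ell)$. So $\HH_\infty(Z_\ell\cap B(x,\ell))\gtrsim\ell^{n-1}$ by Lemma \ref{l:content}.

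Fix $\eta=\eta(n)$ much smaller than $\delta_0$, and take $\tau$ from Lemma \ref{l:coherence}. The faces with $\eps^*(x,\ell)>\tau$ contribute $\lesssim S$. For any other face there is $z\in B(x,\ell)$ with $b(z,50\ell)\le\eta$. By Lemma \ref{l:surface}(i), the set $\Sigma_\ell\cap B(z,\ell)$ then has area $\gtrsim\ell^{n-1}$, and each of its points $y$ satisfies $b(y,20\ell)\lesssim\eta$. Thus $\chi(\cdot,\ell)=1$ on this set. The balls $B(x,2\ell)$ have bounded overlap, so these faces contribute $\lesssim A(\ell)\lesssim S$.

We conclude that $\Per(\Omega_\ell)\lesssim S$, and the theorem follows by lower semicontinuity.
\end{proof}

\section{The Stopping Time Argument}\label{s:stopping}

In this section we prove Theorem \ref{t:area}. Both parts rest on the next proposition, in which $h(x)$ is a stopping scale.

\begin{proposition}\label{p:stopping}
There are $\delta\in(0,1)$ and $C_0$, depending only on $n$, with the following property. Let $\Omega\subset\R^n$ be Borel, let $E\subset B(0,1)$, and let $h:E\to[0,1]$. Suppose that every $x\in E$ satisfies
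\begin{equation}\label{e:hyp}
b(x,r)\le\delta\quad\text{for }h(x)<r\le1/\delta,\qquad\text{and}\qquad\int_0^{1/\delta}v(x,r)^2\,\frac{dr}r\le\delta^2 .
\end{equation}
Then $\{h=0\}$ lies in the essential boundary of a set of finite perimeter. Moreover, $\sum_kh(z_k)^{n-1}\le C_0$ whenever $z_k\in E$ and the balls $B(z_k,h(z_k))$ are disjoint.
\end{proposition}

Note that \eqref{e:hyp} becomes stronger when $\delta$ is decreased.

\begin{proof}
Assume $E\ne\emptyset$. We use a small constant $\lambda=\lambda(n)<1/100$, and then take $\delta$ small in terms of $n$ and $\lambda$. Implicit constants may depend on $\lambda$, except in inequalities where $\lambda$ is written.

This time we choose $\varphi$ with compactly supported Fourier transform. One can take the normalized square of a real radial Schwartz function with that property. A radial Schwartz function is a superposition of indicator functions of balls centered at $0$, with rapidly decreasing weights. Applying this to $\varphi$ and to $\dv(z\varphi(z))$ gives
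\begin{equation}\label{e:Ubyv}
|U(x,r)|+r|\partial_rU(x,r)|\lesssim\overline v(x,r):=\int_0^\infty\frac{v(x,sr)}{(1+s)^3}\,ds .
\end{equation}
By Minkowski's inequality, \eqref{e:hyp} and the bound $v\le1$, every $x\in E$ satisfies
\begin{equation}\label{e:vbar}
\Big(\int_0^1\overline v(x,r)^2\,\frac{dr}r\Big)^{1/2}\le\int_0^\infty\frac{\delta+(\log^+(\delta s))^{1/2}}{(1+s)^3}\,ds\lesssim\delta .
\end{equation}

\medskip
\noindent\textbf{Step 1: An approximating set.} Fix $\rho\in(0,1)$, and define
\[
d(y):=\rho+\inf_{x\in E}\big(|y-x|+h(x)\big),\qquad\Gamma:=\{y:M(y,d(y))=0\}.
\]
The function $d$ is $1$-Lipschitz. Call $(x,r)$ \emph{admissible} if $x\in E$, $r\le1$ and $\max(h(x),\rho)\le4r$. For such a pair we apply \eqref{e:hyp} at the radius $\Lambda r$, where $\Lambda:=\delta^{-1/(2n)}$. We obtain a half-space $H=\{(y-x)\cdot e>0\}$, with boundary $\Pi$, such that
\begin{equation}\label{e:close}
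|(\Omega\Delta H)\cap B(x,\Lambda r)|\le\delta^{1/2}r^n .
\end{equation}
With $\sigma:=C/\Lambda$ for a suitable $C=C(n)$, the following statements hold.
\begin{itemize}
\item[(A1)] The triple $(x,r,e)$ is $\sigma$-flat.
\item[(A2)] If $\tilde x\in E\cap B(x,20r)$ and $h(\tilde x)\le4r$, then $\dist(\tilde x,\Pi)\le\sigma r$.
\item[(A3)] If $y\in B(x,10r)$ and $\pm(y-x)\cdot e\ge\lambda^2r$, then $\pm M(y,d(y))>0$.
\end{itemize}
Indeed, (A1) follows from \eqref{e:close} and the decay of $\varphi$. For (A2), we have $b(\tilde x,5r)\le\delta$, so by \eqref{e:close} the half-space $H$ bisects $B(\tilde x,5r)$ up to an error $\lesssim\delta^{1/2}r^n$. In (A3) we have $d(y)\le18r$. We also have $d(y)\ge\lambda^2r/2$, since otherwise some $\tilde x\in E$ would violate (A2). Thus \eqref{e:close} shows that $M(y,d(y))$ has the same sign as it would for $H$.

Choose a maximal family of points $y_i\in\Gamma\cap\overline{B(0,20)}$ such that the balls $B(y_i,\lambda d_i/3)$ are disjoint, where $d_i:=d(y_i)$. The family is finite because $d\ge\rho$. As $d$ is $1$-Lipschitz, the balls $B_i:=B(y_i,\lambda d_i)$ cover $\Gamma\cap\overline{B(0,20)}$. For each $i$ choose $x_i\in E$ with $|y_i-x_i|+h(x_i)\le d_i$. Put
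\[
\mathcal A:=1+\sum_id_i^{n-1},\qquad\Omega_\rho:=\{y\in B(0,20):M(y,d(y))>0\}\cup\bigcup_iB_i .
\]
Then
\begin{equation}\label{e:Perrho}
\partial\Omega_\rho\subset\partial B(0,20)\cup\bigcup_i\partial B_i,\qquad\text{and so}\qquad\Per(\Omega_\rho)\lesssim\mathcal A<\infty .
\end{equation}
If $(x,r)$ is admissible, a ball $B_i$ that meets $B(x,9r)$ has $d_i\le18r$. By (A3), its center is within $\lambda^2r$ of $\Pi$. Therefore
\begin{equation}\label{e:slab}
(\Omega_\rho\,\Delta\,H)\cap B(x,9r)\subset\{y:\dist(y,\Pi)\le20\lambda r\}.
\end{equation}
Our goal is to prove $\mathcal A\lesssim1$, uniformly in $\rho$.

\medskip
\noindent\textbf{Step 2: First variation.} For $r\le1$ let $N_r:=\{y\in\Sigma_r:d(y)\le2r\}$, which is a subset of $B(0,3)$. For each $y\in N_r$ there is an admissible pair $(x,r)$ with $|y-x|\le2r$. By (A1) and Lemma \ref{l:surface}, we have $\nabla U\ne0$ and $|V|\le\frac12$ on $N_r$, and
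\begin{equation}\label{e:upperreg}
\HH(N_r\cap B(z,R))\lesssim(R/r)^nr^{n-1}\qquad\text{for all }z\in\R^n,\ R\ge r .
\end{equation}
For a function $g(y,r)$ we write
\[
\|g\|^2:=\int_0^1\!\!\int_{N_r}g^2\,d\HH\,\frac{dr}r .
\]

Apply \eqref{e:firstvar} on $[\rho/4,1]$ with $\chi:=\min\{1,(2-d(y)/r)^+\}$. This function vanishes when $r\le\rho/2$. On the set where $r<d(y)<2r$ we have $\dot\chi\ge d/r^2-|V|/r\ge1/(2r)$, and elsewhere $\dot\chi=0$ almost everywhere. By \eqref{e:upperreg} with $r=1$ and the Cauchy--Schwarz inequality,
\[
\int_0^1\HH\big(\Sigma_r\cap\{r<d<2r\}\big)\,\frac{dr}r\lesssim1+\|V\|\,\|r\kappa\| .
\]

Suppose that $d_i\le1$ and $0.6\,d_i<r<0.7\,d_i$. Then $(x_i,r)$ is admissible, and by (A3) the point $y_i$ is within $\lambda^2r$ of the corresponding plane. By Lemma \ref{l:surface}(i), $\Sigma_r$ has area $\gtrsim d_i^{n-1}$ in $B(y_i,\lambda d_i/3)$. On this ball $r<d<2r$. These balls are disjoint, and for the same reason the indices with $d_i>1$ contribute $\lesssim1$ to $\mathcal A$. Hence
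\begin{equation}\label{e:Abound}
\mathcal A\lesssim1+\|V\|\,\|r\kappa\| .
\end{equation}

\medskip
\noindent\textbf{Step 3: The velocity.} We claim that $\|V\|^2\lesssim\sigma^2\mathcal A$.

Fix $r\le1$, and cover $N_r$ by balls of radius $r$ whose centers lie in $N_r$ and are $r$-separated. Let $B$ be one of them. Then $B\subset B(x,3r)$ for an admissible pair $(x,r)$, with direction $e$. Let $y\in N_r\cap B$. By (A3), the line $y+\R e$ meets $\Gamma$ within distance $r$ of $y$, at a point of some ball $B_i$. Then $d_i\le4r$ and $x_i\in B(x,10r)$, and (A2) applies to $x_i$. Since $|y'-x_i'|\le2d_i$, Lemma \ref{l:surface}(ii) and \eqref{e:Ubyv} give
\[
|V(y,r)|\lesssim\overline v(x_i,r)+\sigma d_i/r .
\]
The points $y\in N_r\cap B$ whose line meets a given $B_i$ have area $\lesssim d_i^{n-1}$. Each index $i$ occurs for boundedly many balls $B$. Therefore
\[
\int_{N_r}V^2\,d\HH\lesssim\sum_{i:\,d_i\le4r}d_i^{n-1}\Big(\overline v(x_i,r)^2+\sigma^2\frac{d_i^2}{r^2}\Big).
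\]
We integrate against $dr/r$ and use \eqref{e:vbar}. Since $\delta\le\sigma$, the claim follows.

\medskip
\noindent\textbf{Step 4: The curvature.} We claim that $\|r\kappa\|^2\lesssim\mathcal A$.

Write $\beta^\rho$ and $\beta^\rho_\gamma$ for the coefficients of the set $\Omega_\rho$. Let $y\in N_r$, and let $(x,r)$ be admissible with $|y-x|\le2r$. Let $H'$ be an optimal half-space for $\beta^\rho(y,r)$, and put $L:=\partial H'$. By \eqref{e:slab}, $|(H\Delta H')\cap B(y,r)|\lesssim\lambda r^n$, while $\dist(y,\Pi)\lesssim\sigma r$. So if $\lambda$ is small, the line $y+\R e$ meets $L$ at a point $q$ with $|q-y|\le r/2$. For $j\ge0$ put
\[
J_j(y,r):=\frac1{r^{n-1}}\int_{L\cap B(y,2^jr)}|U(z,r)|\,d\HH(z).
\]

We first show that, for every $m\ge1$,
\begin{equation}\label{e:bernstein}
r|\kappa(y,r)|\le C_mJ,\qquad\text{where }J:=\sum_{j\ge0}2^{-jm}J_j(y,r).
\end{equation}
Let $\psi$ be a radial Schwartz function on $\R^{n-1}$ whose Fourier transform equals $1$ on a sufficiently large ball. Since $\widehat\varphi$ has compact support, the restriction of $U(\cdot,r)$ to $L$ is unchanged by convolution on $L$ with $r^{1-n}\psi(\cdot/r)$. Writing $\nabla_L$ for derivatives parallel to $L$, we deduce that
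\[
|U|+r|\nabla_LU|+r^2|\nabla_L^2U|\le C_mJ\qquad\text{at the point }q .
\]
By the proof of Lemma \ref{l:surface}(ii), $|y-q|\lesssim r|U(q,r)|$. So the same bound holds at $y$. Now expand $|\nabla U|^2\Delta U-\nabla^2U(\nabla U,\nabla U)$ in coordinates adapted to $L$. The purely normal terms cancel, and every other term contains an entry of $\nabla_LU$ or of $\nabla_L^2U$. Since $r|\nabla U(y,r)|\approx1$, this proves \eqref{e:bernstein}.

Next we estimate $J_j$. Let $R:=2^jr$. If $R>5$, we simply use $J_j\lesssim2^{j(n-1)}\le2^{jn}r$. Suppose that $R\le5$, so that $B(y,2R)$ does not meet $\partial B(0,20)$. For $z\in L\cap B(y,R)$, let $t(z)$ be the smaller of $r$ and the distance from $z$ to $\partial\Omega_\rho$ along the line orthogonal to $L$. One of the two open segments of length $t(z)$ that start at $z$ on this line lies in $\Omega_\rho\Delta H'$. Hence
\begin{equation}\label{e:tint}
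\int_{L\cap B(y,R)}t\,d\HH\le|(\Omega_\rho\Delta H')\cap B(y,2R)|\lesssim2^{jn}R^n\beta^\rho(y,2R).
\end{equation}
To see the last inequality, let $H''$ be any half-space. Because $L$ passes within $r/2$ of $y$, and because $H'$ is optimal in $B(y,r)$,
\[
|(H'\Delta H'')\cap B(y,2R)|\lesssim2^{jn}|(H'\Delta H'')\cap B(y,r)|\le2^{jn+1}|(\Omega_\rho\Delta H'')\cap B(y,r)| .
\]
The triangle inequality then gives \eqref{e:tint}.

Let $\mathcal I(y,R)$ be the set of indices $i$ for which $B_i$ meets $B(y,2R)$. These satisfy $d_i+|y-y_i|\lesssim R$. If $t(z)=r$, then $|U(z,r)|\le t(z)/r$. If $t(z)<r$, then by \eqref{e:Perrho} there is $i\in\mathcal I(y,R)$ such that $z$ lies in the projection of $\overline{B_i}$ onto $L$ and $|z-x_i|\le t(z)+2d_i$. In that case \eqref{e:Ubyv} gives
\[
|U(z,r)|\lesssim t(z)/r+d_i/r+\overline v(x_i,r).
\]
We integrate in $z$, using \eqref{e:tint} for the first term and the Cauchy--Schwarz inequality for the others. For all $j$, and with $C=C(n)$, this yields
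\begin{equation}\label{e:Jj}
2^{-Cj}J_j(y,r)^2\lesssim r^2+\beta^\rho(y,2R)^2+\frac1{r^{n-1}}\sum_{i\in\mathcal I(y,R)}d_i^{n-1}\Big(\frac{d_i^2}{r^2}+\overline v(x_i,r)^2\Big).
\end{equation}

It remains to integrate these three terms over $N_r$ and then against $dr/r$. The first gives $\lesssim1$, since $\HH(N_r)\lesssim1/r$ by \eqref{e:upperreg}.

For the second, Lemma \ref{l:compare} gives $\beta^\rho(y,2R)^2\lesssim R^{-n}\int_{B(y,R)}\beta^\rho_\gamma(z,R)^2dz$. By \eqref{e:upperreg}, Theorem \ref{t:identity} and \eqref{e:Perrho}, its integral is
\[
\lesssim\int_0^1\!\!\int_{\R^n}\beta_\gamma^\rho(z,2^jr)^2\,\frac{dz\,dr}{r^2}\le2^j\Per(\Omega_\rho)\lesssim2^j\mathcal A .
\]

In the third, a given index $i$ occurs only when $r\gtrsim2^{-j}d_i$, and then only for $y$ in a subset of $N_r$ of area $\lesssim2^{jn}r^{n-1}$. By \eqref{e:vbar}, its integral is $\lesssim2^{j(n+2)}\mathcal A$.

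Taking $m=m(n)$ large in \eqref{e:bernstein} and summing over $j$ proves the claim.

\medskip
\noindent\textbf{Step 5: Conclusion.} By \eqref{e:Abound} and Steps 3 and 4, $\mathcal A\lesssim1+\sigma\mathcal A$. Since $\mathcal A$ is finite, we get $\mathcal A\lesssim1$ when $\delta$ is small.

By \eqref{e:Perrho}, the sets $\Omega_\rho$ converge in $L^1$ to a set $\Omega_0$ of finite perimeter along some sequence $\rho\to0$. If $h(x)=0$ and $r\le1$, then $(x,r)$ is admissible for all small $\rho$. So by \eqref{e:slab}, the set $\Omega_0$ fills between $1/4$ and $3/4$ of $B(x,r)$. Thus $x$ is in the essential boundary of $\Omega_0$.

Finally, consider finitely many disjoint balls $B(z_k,h_k)$ with $h_k=h(z_k)>0$, and take $\rho<\min_kh_k$. The pair $(z_k,h_k/4)$ is admissible. By (A3), the projection of $\Gamma\cap B(z_k,h_k/2)$ onto the corresponding plane contains a disc of radius $h_k/4$. Hence the balls $B_i$ that meet $B(z_k,h_k/2)$ satisfy $\sum d_i^{n-1}\gtrsim h_k^{n-1}$. They have $d_i\le3h_k$, so they lie inside $B(z_k,h_k)$. Summing over $k$ gives $\sum_kh_k^{n-1}\lesssim\mathcal A\lesssim1$.
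\end{proof}

\begin{proof}[Proof of Theorem \ref{t:area}(a)]
The set in the theorem is contained in the union over $k\ge1$ of the sets
\[
F_k:=\Big\{x:\ \beps(x,r)\le\tau_0\text{ for all }r\le1/k,\quad\int_0^{1/k}v(x,r)^2\,\frac{dr}r\le\delta^2\Big\}.
\]
Fix $k$. We claim that if $B$ is a ball of radius $R\le\delta/(1000k)$, then $F_k\cap B$ is covered by a rectifiable set together with balls whose radii satisfy $\sum r_i^{n-1}\le\frac12R^{n-1}$. Iterating the claim in these smaller balls covers $F_k\cap B$ by countably many rectifiable sets and a set of zero content. So the claim implies the theorem.

Rescale so that $B=B(0,1)$, and let $F$ be the image of $F_k$. For a small $\eta=\eta(n)$ and $x\in F\cap B$, put
\begin{equation}\label{e:defh}
h(x):=\sup\big\{r\in(0,1]:\ \HH_\infty(F\cap B(x,10r))\le\eta r^{n-1}\big\},
\end{equation}
with $\sup\emptyset=0$. Let $E:=\{x\in F\cap B:h(x)<1\}$. If $x\in E$ and $h(x)<r\le1/\delta$, then $\HH_\infty(F\cap B(x,10r))\ge\eta(\delta r)^{n-1}$. Lemma \ref{l:coherence} with $\ell=10r$ gives $b(x,r)\le500^nb(x,500r)\le\delta$, provided that $\tau_0$ is small in terms of $n$, $\eta$ and $\delta$. So Proposition \ref{p:stopping} applies, and $\{h=0\}$ is rectifiable.

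If $h(x)>0$, then $\HH_\infty(F\cap B(x,5h(x)))\le\eta h(x)^{n-1}$ by \eqref{e:defh}. By the Vitali covering lemma, there are disjoint balls $B(z_i,h(z_i))$ whose fivefold dilates cover $\{h>0\}$. At most $2^n$ of them have radius $1$. Hence $\HH_\infty(\{h>0\})\le\eta(C_0+2^n)$. This is less than $\frac12$ for small $\eta$, and the claim follows.
\end{proof}

For part (b), connectivity will take the place of Lemma \ref{l:coherence}. Let $\Omega$ be NTA, and let $\Omega_j=(\Omega-x_j)/r_j$ with $x_j\in\partial\Omega$ and $r_j\to0$. Along a subsequence, the signed distance functions of $\Omega_j$, taken positive inside, converge locally uniformly. We call the set $\Omega_\infty$ where the limit is positive a \emph{blow-up}. Both conditions of Definition \ref{d:NTA} pass to $\Omega_\infty$, with $r_0=\infty$. By the first, the zero set of the limit is $\partial\Omega_\infty$ and has measure zero. Thus $\Omega_j\to\Omega_\infty$ in $L^1_{\mathrm{loc}}$, and the boundaries converge locally in Hausdorff distance. In particular the functions $M$ and $b$ converge locally uniformly on $\R^n\times(0,\infty)$.

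\begin{lemma}\label{l:blowup}
Let $\Omega_\infty$ be a blow-up, and let $Z$ be the set of points $y$ such that $\Omega_\infty$ bisects every ball centered at $y$. The coefficients below are those of $\Omega_\infty$.
\begin{itemize}
\item[(i)] $Z$ is the zero set of a nonzero real analytic function.
\item[(ii)] Let $\Pi$ be a hyperplane through $0$. Suppose that $Z$ contains the graph of a continuous function $g$ over $\Pi\cap B(0,a)$, with $|g(y')|\le A|y'|^2$. Then there is a half-space $H$ with $\partial H=\Pi$ such that $|(\Omega_\infty\Delta H)\cap B(0,s)|\lesssim As^{n+1}$ for all $s<a/(4K)$.
\item[(iii)] There are $\delta_1,c_0>0$, depending only on $n$, such that the following holds. If $0\in Z$, $b(0,1)\le\delta_1$ and $\HH(Z\cap B(0,c_0))>0$, then $b(0,s)\le C_1s$ for all $s<c_0/(4K)$, where $C_1=C_1(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Omega_\infty$ is open, it is disjoint from $Z$.

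(i) The function $G(y):=\int_1^2(u(y,t)-\frac12)^2dt$ is real analytic and vanishes on $Z$. Conversely, if $G(y)=0$, then $u(y,t)=\frac12$ for all $t>0$ by analyticity in $t$. This says that
\[
\int_0^\infty e^{-r^2/2t^2}\Big(\int_{\partial B(y,r)}f\,d\HH\Big)dr=0\qquad\text{for all }t>0 .
\]
By uniqueness for the Laplace transform, the inner integral vanishes for a.e.\ $r$. So $y\in Z$.

(ii) Any two points of $\Omega_\infty\cap B(0,a/(4K))$ are joined by a curve in $\Omega_\infty\cap B(0,a)$, and this curve cannot meet the graph. So all these points lie on one side of the graph. In $B(0,s)$ that side differs from a half-space $H$ by volume $\lesssim As^{n+1}$. Since $\Omega_\infty$ and $H$ have the same volume in $B(0,s)$, the claim follows.

(iii) For a half-space with $0$ on its boundary we have $t|\nabla u(0,t)|=(2\pi)^{-1/2}$. So by \eqref{e:heat} we can fix first $t=t(n)$ and then $\delta_1$ so small that $t|\nabla u(0,t)|\ge\frac14$. Also $u(0,t)=\frac12$ and $|\nabla^2u(\cdot,t)|\lesssim1$. Let $\Pi$ be the hyperplane through $0$ orthogonal to $\nabla u(0,t)$. By the implicit function theorem, there is $c_0=c_0(n)$ such that $\{u(\cdot,t)=\frac12\}\cap B(0,c_0)$ lies in the graph of a real analytic function $g$ over $\Pi\cap B(0,c_0)$, with $|g(y')|\lesssim|y'|^2$.

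This graph contains $Z\cap B(0,c_0)$. Hence $G$ vanishes on a subset of positive measure of the graph, and therefore on the whole graph. Now apply (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:area}(b)]
We begin with the easy implication. The tangent points are covered by countably many sets $T$ of the following kind. There are a unit vector $e$ and a radius $R>10\diam T$ such that, for each $x\in T$, the cones $X^\pm(x):=\{y:\pm(y-x)\cdot e>\frac12|y-x|\}$ satisfy
\[
X^+(x)\cap B(x,R)\subset\Omega,\qquad X^-(x)\cap B(x,R)\subset\R^n\setminus\overline\Omega .
\]
The sets $D^\pm:=\bigcup_{x\in T}X^\pm(x)$ are bounded by Lipschitz graphs that contain $T$. Near each $x\in T$ we have $D^+\subset\Omega\subset\R^n\setminus D^-$. So for small $r$, $\earea(x,r)$ is at most the sum of the coefficients $\eps_n(x,r)$ of $D^+$ and $D^-$. By (F1), $\int_0^1\earea^2\frac{dr}r<\infty$ at almost every tangent point.

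In view of \eqref{e:chain}, it remains to show that almost every $x\in\partial\Omega$ with $\int_0^1v^2\frac{dr}r<\infty$ is a tangent point. Suppose not. By (F3) and Egorov's theorem there is a compact set $E\subset\partial\Omega$, containing no tangent points, such that $\mu:=\HH|_E$ is nonzero, $\mu(B(x,r))\le C_Er^{n-1}$ for all balls, and
\[
\sup_{x\in E}\int_0^Rv(x,r)^2\,\frac{dr}r\to0\qquad\text{as }R\to0 .
\]
Since $v$ is Lipschitz in $\log r$, it follows that $v(x,r)\to0$ uniformly on $E$ as $r\to0$.

Consider any blow-up with centers $x_j\in E$, and let $Z$ be as in Lemma \ref{l:blowup}. Every limit of points of $(E-x_j)/r_j$ belongs to $Z$, and in particular $0\in Z$. Along a subsequence, the measures $r_j^{1-n}\mu(x_j+r_j\,\cdot)$ converge weakly to a measure $\mu_\infty$. It is supported in $Z$ and satisfies the same growth bound, so $\mu_\infty\ll\HH$.

Take $\delta$ from Proposition \ref{p:stopping}, decreased so that $\delta\le\delta_1$. Fix $\theta\in(0,\frac12)$ with $C_1\theta<\delta$ and $\theta<c_0/(20K)$.

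\medskip
\noindent\textit{Claim 1:} For every $\eta>0$ there is $R_\eta>0$ with the following property. If $x\in E$, $r\le R_\eta$, $b(x,r)\le\delta$ and $\mu(B(x,10\theta r))\ge\eta(\theta r)^{n-1}$, then $b(x,s)\le\delta$ for all $s\in[\theta^2r,\theta r]$.

Otherwise we blow up along a sequence of counterexamples. In the limit $b(0,1)\le\delta_1$ and $\mu_\infty(B(0,c_0))>0$, while $b(0,s)\ge\delta$ for some $s\in[\theta^2,\theta]$. This contradicts Lemma \ref{l:blowup}(iii).

\medskip
\noindent\textit{Claim 2:} There are $c_1>0$ and balls $B$ of arbitrarily small radius $R$ such that $\mu(B)\ge c_1R^{n-1}$ and $b(x,s)\le\delta$ for all $x\in E\cap B$ and $\theta R\le s\le R/\delta$.

Blow up at a point where $\mu$ has positive upper density, choosing the radii so that $\mu_\infty\ne0$. By Lemma \ref{l:blowup}(i) and (F2), there is a point $y$ near which $Z$ is an analytic hypersurface and at which $\mu_\infty$ has positive density. Say $\mu_\infty(B(y,t))\ge2c_1t^{n-1}$ for all small $t$. The set $Z\cap\overline{B(y,t)}$ lies within $O(t^2)$ of the tangent plane at $y$. So by Lemma \ref{l:blowup}(ii), translated to $y$, for small $t$ the blow-up satisfies $b(x,s)\le\delta/2$ whenever $x\in Z\cap\overline{B(y,t)}$ and $\theta t\le s\le t/\delta$. Fix such a $t$. For all large $j$, the ball $B(x_j+r_jy,r_jt)$ has the properties in Claim 2.

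\medskip
Now let $\eta:=c_1/(2C_0)$. Take $B$ from Claim 2 with $R\le R_\eta$, and so small that $\int_0^{R/\delta}v^2\frac{dr}r\le\delta^2$ on $E$. Rescale so that $B=B(0,1)$, and keep writing $\mu=\HH|_E$ for the rescaled set. For $x\in E\cap B$ put
\[
h(x):=\sup\{r\in(0,1]:\ \mu(B(x,10r))\le\eta r^{n-1}\},
\]
with $\sup\emptyset=0$. By Claim 2, $b(x,s)\le\delta$ for $s\in[\theta,1/\delta]$. Suppose this holds on $[\theta^k,1/\delta]$ for some $k\ge1$ with $\theta^k>h(x)$. Then Claim 1 with $r=\theta^{k-1}$ extends it to $[\theta^{k+1},1/\delta]$. By induction, \eqref{e:hyp} holds on $E\cap B$.

As in part (a), Proposition \ref{p:stopping} and the Vitali covering lemma give $\mu(\{h>0\})\le\eta C_0=c_1/2$. Since $\mu(B)\ge c_1$, the set $E$ contains a rectifiable Borel set $E'$ of positive measure.

Choose a point $x\in E'$ at which the rescalings of $\HH|_{E'}$ converge weakly to $\HH|_\Pi$ for a hyperplane $\Pi$; almost every point of $E'$ has this property \cite[Chapter 10]{Ma12}. For every blow-up $\Omega_\infty$ at $x$ we then have $\Pi\subset Z$. By Lemma \ref{l:blowup}(ii) with $A=0$, the set $\Omega_\infty$ agrees a.e.\ with a half-space bounded by $\Pi$. The corkscrew condition then forces $\partial\Omega_\infty=\Pi$. Hence $(\partial\Omega-x)/r\to\Pi$ locally in Hausdorff distance as $r\to0$.

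Let $e$ be a unit normal to $\Pi$. For each $a\in(0,1)$, the two cones $\{y:\pm(y-x)\cdot e>a|y-x|\}$ avoid $\partial\Omega$ near $x$. Since $\Omega$ has density $\frac12$ at $x$, for small $a$ one of them lies in $\Omega$ and the other in the exterior. So $x$ is a tangent point, which contradicts the choice of $E$.
\end{proof}

\end{document}
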